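\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Op}{O_{\prec}}
\allowdisplaybreaks

\title{Gaussian Fluctuations of the Training-Conditional Coverage of\\ Full Conformal Inference in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gibbs and Cand\`es showed that the training-conditional coverage of full conformal $L_2$-regularized regression converges to the target level when the dimension is proportional to the sample size. We determine the rate of this convergence and the limit law. The coverage error is of exact order $n^{-1/2}$ and is asymptotically normal with variance $(\alpha(1-\alpha)+\kappa_n)/n$. The first term is the variance of split conformal inference with $n$ calibration points. The second is an explicit trace that comes from pairwise interactions between the data points, and in nondegenerate problems it is of order $d/n$. The Gaussian approximation holds as a process in the level and the regularization parameter. Hence any training-dependent choice of regularization that stays away from zero retains the rate $n^{-1/2}$, and any convergent choice retains the limit law. We require neither a linear model nor independent covariate coordinates, but we do require somewhat more smoothness and more moments than the original consistency theorem.
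\end{abstract}

\section{Introduction}

Let $\{(X_i,Y_i)\}_{i=1}^{n+1}\subseteq\R^d\times\R$ be i.i.d., and suppose that we want a prediction set for $Y_{n+1}$ given $X_{n+1}$ and the training set $\mathcal D_n=\{(X_i,Y_i)\}_{i=1}^n$. For a convex loss $\ell$ and a candidate response $y$, let
\[
\hat\beta^y:=\operatorname*{argmin}_{\beta\in\R^d}\ \frac1{n+1}\sum_{i=1}^n\ell(Y_i-X_i^\top\beta)+\frac1{n+1}\ell(y-X_{n+1}^\top\beta)+\tau\|\beta\|_2^2 ,
\]
and let $S_1^y,\dots,S_{n+1}^y$ be the absolute residuals of this fit. Full conformal inference returns
\[
\hat C_{\rm full}:=\Big\{y: S^y_{n+1}\le \text{Quantile}\Big(1-\alpha,\frac1{n+1}\sum_{i=1}^{n+1}\delta_{S_i^y}\Big)\Big\}.
\]
This set has marginal coverage at least $1-\alpha$ \cite{VovkBook}. A user who keeps one training set and issues many predictions experiences the random coverage
\[
\cC_n(\alpha,\tau):=\PP(Y_{n+1}\in\hat C_{\rm full}\mid\mathcal D_n).
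\]

For split conformal inference the corresponding quantity is completely understood. With $m$ calibration points and continuous scores it has a beta distribution, whose variance is approximately $\alpha(1-\alpha)/m$ \cite{Vovk2012}. One can therefore say how far the realized coverage may fall below the target, and adjust the level accordingly. For full conformal inference, Gibbs and Cand\`es \cite{GC} proved that $\cC_n\to1-\alpha$ in probability in a high-dimensional linear model. Their theorem gives no rate. Since the method calibrates on all $n$ points, a natural guess is that $\cC_n$ fluctuates like the split conformal coverage with $m=n$.

In this article we show that this guess has the right order and, in high dimensions, the wrong constant. We prove that
\[
\frac{\sqrt n\,(\cC_n(\alpha,\tau)-(1-\alpha))}{\sqrt{\alpha(1-\alpha)+\kappa_n}}\ \stackrel{D}{\to}\ N(0,1)
\]
for an explicit $\kappa_n\ge0$. The correction is substantial. For ridge regression in a Gaussian model with $\alpha=0.1$, $d/n=1/2$ and $\tau=0.1$, it raises the variance by about $73\%$.

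We also show that $\sqrt n(\cC_n-(1-\alpha))$ is asymptotically a Gaussian process in $(\alpha,\tau)$, and that its supremum has bounded moments of all orders. Thus $\tau$ may be selected by an arbitrary rule, without the test point, at no cost in the rate. The covariates may be anisotropic with dependent coordinates, the regression function may be nonlinear, and the noise may be heteroskedastic.

\section{Existing results on training-conditional coverage}

Our starting point is the following result. In its setting $d/n\to\gamma\in(0,\infty)$, $X_i=\lambda_iW_i$ for a bounded scalar $\lambda_i$ and a vector $W_i$ with i.i.d.\ sub-Gaussian entries, and $Y_i=X_i^\top\beta^*+\epsilon_i$ with independent noise and i.i.d.\ coefficients $\sqrt d\beta_j^*$.

\begin{theorem}[Theorems 2--4 of \cite{GC}]\label{thm:GC}
Let $\ell$ be the squared loss or a convex loss with three bounded derivatives. Under the regularity conditions of \cite{GC}, $\cC_n(\alpha,\hat\tau)\to1-\alpha$ in probability for every training-dependent $\hat\tau$ bounded away from zero. At fixed $\tau$, the set that omits the test point from the fit has limiting coverage strictly below $1-\alpha$.
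\end{theorem}

No such statement holds for all algorithms \cite{Bian}. Under algorithmic stability, Liang and Barber \cite{LB} give one-sided guarantees for inflated sets, and Amann \cite{Amann} proves convergence for the uninflated set, uniformly in $\alpha$, under a continuity condition. Finite-sample bounds for stable learners appear in \cite{PX,LRC}, and consistency results for corrected quantile regression in \cite{GCC}. A central limit theorem for the coverage of split conformal inference on time series is given in \cite{ZCW}. We are not aware of a previous limit law for full conformal coverage in high dimensions.

The closest limit theorems concern cross-validation. Those of \cite{AZ,Bayle} ask that one observation change the loss at another by $o(n^{-1/2})$. In the proportional regime this change is of order exactly $n^{-1/2}$, and recent work finds that it then contributes to the variance of cross-validated risk estimates \cite{ParkLee,CV1,CV2}. The same mechanism is behind the trace term in the second-order Stein formula of Bellec and Zhang \cite{BZ}, and it is the source of our $\kappa_n$. The additional difficulty here is that coverage is a discontinuous function of the residuals, evaluated at a threshold that depends on the test point, and that we need to control it uniformly in $\tau$.

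Our proofs build on the leave-one-out method of El Karoui \cite{EK13,EK18}, on Stein's method for conditionally centred sums \cite{CJ}, and on moment recursions in the style of Chatterjee \cite{Chatterjee}.

\section{Setting and assumptions}\label{sec:setting}

The law of $(X,Y)$ and the dimension may depend on $n$. The loss and the constants below may not.

\medskip\noindent\textbf{Assumptions:}
\begin{enumerate}
\item The loss is convex with $\ell'(0)=0$. Its second derivative is bounded and Lipschitz, and $\ell'''$ is Lipschitz on each of finitely many intervals that partition $\R$.
\item We have $d\le Cn$, and $\|X^\top v\|_{L_k}\le C_k\|v\|_2$ for all $k\ge1$ and $v\in\R^d$.
\item Given $X=x$, the response has a density $f(y\mid x)$ that is $C$-Lipschitz in $y$, and hence bounded. Moreover, $\|\ell'(Y)\|_{L_k}\le C_k$ for all $k$, and the laws of $Y$ are tight.
\end{enumerate}

Assumption 1 covers the squared loss, the pseudo-Huber loss, and the smoothings of Huber's loss obtained by interpolating $\ell''$ linearly. When $\ell'$ is bounded, $Y$ need not have any moments. The model of Theorem \ref{thm:GC} satisfies Assumptions 2 and 3, conditionally on a bounded $\beta^*$, whenever the noise has a Lipschitz density and $\ell'(\epsilon)$ has all moments. We treat $\beta^*$ as part of the law of the data. By Jensen's inequality, our moment bounds also hold if one averages the coverage over $\beta^*$ given $\mathcal D_n$.

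Throughout we fix $\alpha_0\in(0,1/2)$ and $\tau_0>0$, and consider $(\alpha,\tau)\in\mathcal P:=[\alpha_0,1-\alpha_0]\times[\tau_0,\infty)$.

\medskip\noindent\textbf{Additional notation:}
Put $N=n+1$, $x_i=X_i/\sqrt N$, and $s=1/(2\tau)\in(0,s_0]$, where $s_0=1/(2\tau_0)$. We also write $f(y\mid x_i)$ for $f(y\mid X_i)$. A \emph{base} $J$ is a set of $n+O(1)$ i.i.d.\ data points. For $u\in\R^d$, let
\[
b(u):=\operatorname*{argmin}_b\sum_{j\in J}\ell(Y_j-x_j^\top b)+\frac{\|b\|_2^2}{2s}-u^\top b,\qquad
R(u):=\Big(s^{-1}I_d+\sum_{j\in J}\ell''(r_j(u))x_jx_j^\top\Big)^{-1},
\]
where $r_j(u):=Y_j-x_j^\top b(u)$. Thus $\nabla b(u)=R(u)$. We omit $u$ when it is zero and set $G_{ij}:=x_i^\top Rx_j$. For $J=[N]$ we have $b=\sqrt N\hat\beta^{Y_{n+1}}$, and we call the fit on $J=[n]$ the \emph{training fit}.

The indices $1$ and $2$ will denote points outside the base, and $\E_1$ integrates out point $1$. Let $r_1$ be the residual of point $1$ in the fit on $J\cup\{1\}$, and let $\eta_1:=\ell'(r_1)$. By the first-order conditions, that fit equals $b(\eta_1x_1)$. Therefore
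\[
Y_1=\Upsilon_{x_1}(r_1),\qquad\text{where}\quad \Upsilon_x(t):=t+x^\top b(\ell'(t)x).
\]
The map $\Upsilon_x$ is increasing. We write $F_J(t):=\E_1\one\{r_1\le t\}$ and $H_J(t):=F_J(t)-F_J(-t)$, and put $\bar F:=\E F_{[n]}$ and $\bar H:=\E H_{[n]}$. Let $q^*=q^*(\alpha,s)$ be the $1-\alpha$ quantile of $\bar H$. The residual of point $i$ in the fit on a set $I$ is denoted by $r_i^I$.

Finally, adapting \cite{EKY}, we write $W\prec B$ or $W=\Op(B)$ if $\|W\|_{L_k}\le C_{k,\zeta}n^\zeta B$ for all $k\ge1$ and $\zeta>0$.

\section{Results}

\subsection{The limit law at a fixed regularization level}\label{sec:fixed}

We first describe the effect of one data point on another. It is of order $n^{-1/2}$, but its average over the second point is much smaller.

\begin{lemma}\label{lem:pair}
Under Assumptions 1--3, for every fixed $T$,
\[
r_1^{J\cup\{1,2\}}=r_1-\frac{\eta_2G_{12}}{1+\ell''(r_1)G_{11}}+\Op(n^{-1}),\qquad
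\sup_{|t|\le T,\,s}|F_{J\cup\{2\}}(t)-F_J(t)|\prec n^{-1}.
\]
\end{lemma}

The coverage is governed by the gap between the empirical distribution of the residuals and the conditional distribution of the test residual. For a bounded function $\psi$, we measure this gap by
\[
\cS_I(\psi):=\sum_{i\in I}\xi_i^I,\qquad \xi_i^I:=\psi(r_i^I)-m_{I\setminus\{i\}}(\psi),\qquad m_J(\psi):=\E_1\psi(r_1).
\]
Each $\xi_i^I$ has mean zero given the other points. Our main technical estimate says that at small scales these sums are no larger than sums of independent variables. This remains true even when the scale is as small as the interaction between two points.

\begin{lemma}\label{lem:local}
Suppose Assumptions 1--3 hold. Let $t$ be bounded and $n^{-3/4}\le\delta\le1$. Let $\psi$ vanish outside $[t-\delta,t+\delta]$, with $\int\psi=0$ and $|\psi^{(j)}|\le C\delta^{-j}$ for $j=0,1,2$. Then $\cS_I(\psi)\prec\sqrt{n\bar\delta}$, where $\bar\delta:=\delta+n^{-1/2}$.
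\end{lemma}

\begin{proof}[Proof sketch of Lemma \ref{lem:local}]
Deleting a point can change $\cS_I(\psi)$ by a large amount. We instead move the residual of that point to the centre of the window, which changes the sum by only $\bar\delta/\delta$. The error that this leaves is multiplied by the conditional mean of $\psi(r_1)$, which is of order $\delta^2$ because $\int\psi=0$. This bounds the moments of the sum in terms of those of a sum of the same kind, and the bound can be iterated.
\end{proof}

Let $\Psi$ be the distribution function of a smooth symmetric density on $[-1,1]$, and let $\psi_{\delta,t}(r):=\Psi((t-r)/\delta)$. With $h:=n^{-1/10}$, define
\[
U(t,s):=n^{-1/2}\cS_{[n]}(\psi_{h,t}),\qquad U^\circ(t,s):=U(t,s)-U(-t,s).
\]
Summing Lemma \ref{lem:local} over dyadic scales lets us replace indicators by the functions $\psi_{h,t}$. This leads to the following representation.

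\begin{lemma}\label{lem:rep}
Under Assumptions 1--3,
$\sup_{\mathcal P}\big|\sqrt n(\cC_n(\alpha,\tau)-(1-\alpha))+U^\circ(q^*,s)\big|\prec n^{-1/40}$.
\end{lemma}

It remains to identify the variance. Let $\Delta_2\xi_1$ be the change in $\xi_1$ caused by adding point $2$. Conditional centring gives $\E[\xi_1\xi_2]=\E[\Delta_2\xi_1\,\Delta_1\xi_2]$. By Lemma \ref{lem:pair}, both factors are approximately proportional to $G_{12}$. The $n(n-1)$ cross terms therefore add up to the same order as the diagonal ones. To express their sum, take the training set as the base and define
\begin{equation}\label{eq:kappa}
\begin{gathered}
w(x):=\ell'(q^*)f(\Upsilon_x(q^*)\mid x)-\ell'(-q^*)f(\Upsilon_x(-q^*)\mid x),\\
\Sigma_w:=\E\big[w(x_N)X_NX_N^\top\mid\mathcal D_n\big],\qquad
\kappa_n(\alpha,\tau):=\frac1N\,\E\tr\big((R\Sigma_w)^2\big).
\end{gathered}
\end{equation}
We can now state our main result.

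\begin{theorem}\label{thm:clt}
Suppose Assumptions 1--3 hold, and let $\sigma_n^2:=\alpha(1-\alpha)+\kappa_n(\alpha,\tau)$. Then $0\le\kappa_n\le Cd/n$ and, along any deterministic sequence of parameters in $\mathcal P$,
\[
\frac{\sqrt n}{\sigma_n}\Big(\PP(Y_{n+1}\in\hat C_{\rm full}\mid\mathcal D_n)-(1-\alpha)\Big)\stackrel{D}{\to}N(0,1).
\]
\end{theorem}

In particular, the rate $n^{-1/2}$ cannot be improved for any distribution that satisfies the assumptions. The coverage fluctuates as it would for split conformal inference with $n\alpha(1-\alpha)/\sigma_n^2$ calibration points.

\subsection{Data-dependent levels and regularization}\label{sec:uniform}

Let $\GG_n(\alpha,\tau):=\sqrt n(\cC_n(\alpha,\tau)-(1-\alpha))$. We equip $\mathcal P$ with the totally bounded metric $|\alpha-\alpha'|+|1/\tau-1/\tau'|$.

\begin{theorem}\label{thm:process}
Under Assumptions 1--3 the following hold.
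\begin{enumerate}
\item For every $k\ge 1$, $\E\sup_{\mathcal P}|\GG_n|^k\le C_k$.
\item For every $\delta>0$, $\E\sup_{{\rm dist}(\pi,\pi')\le\delta}|\GG_n(\pi)-\GG_n(\pi')|\le C(\delta^{1/32}+n^{-1/50})$.
\item Let $K_n^\circ$ be the bounded kernel defined in \eqref{eq:Kcirc}. For fixed $L$ and $c\in\R^L$, and deterministic $\pi_1,\dots,\pi_L\in\mathcal P$,
\[
\E\exp\Big({\rm i}\sum_lc_l\GG_n(\pi_l)\Big)-\exp\Big(-\frac12\sum_{l,l'}c_lc_{l'}K^\circ_n(\pi_l,\pi_{l'})\Big)\to0 .
\]
\end{enumerate}
Consequently, every subsequence has a further subsequence along which $\GG_n$ converges weakly in $\ell^\infty(\mathcal P)$ to a centred Gaussian process with continuous paths.
\end{theorem}

If $(\hat\alpha,\hat\tau)$ is a function of the training data, then the coverage of the resulting set is $\cC_n(\hat\alpha,\hat\tau)$. The next corollary therefore follows at once from Theorem \ref{thm:clt} and parts 1 and 2 of Theorem \ref{thm:process}.

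\begin{corollary}\label{cor:tune}
Suppose Assumptions 1--3 hold, and let $(\hat\alpha,\hat\tau)$ be any function of the training data that lies in $\mathcal P$ with probability tending to one. Then $\cC_n(\hat\alpha,\hat\tau)=1-\hat\alpha+O_\PP(n^{-1/2})$. If its distance from a deterministic sequence $(\alpha,\tau)$ in $\mathcal P$ tends to zero in probability, then $\GG_n(\hat\alpha,\hat\tau)/\sigma_n(\alpha,\tau)\to N(0,1)$ in distribution. In particular, for fixed $\alpha\in(\alpha_0,1-\alpha_0)$ and $\delta\in(0,1)$,
\[
\PP\Big(\cC_n\big(\alpha-\Phi^{-1}(1-\delta)\sigma_n/\sqrt n,\ \hat\tau\big)\ge1-\alpha\Big)\to1-\delta .
\]
\end{corollary}

\subsection{The size of the high-dimensional effects}\label{sec:size}

We next compare $\kappa_n$ with the bias of the uncorrected method. Let $\hat q$ be the empirical $1-\alpha$ quantile of the absolute residuals of the training fit $b$, and let $\cC_n^{\rm unc}:=\PP(|Y_N-x_N^\top b|\le\hat q\mid\mathcal D_n)$. For lower bounds we need a nondegeneracy condition.

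\begin{enumerate}
\item[4.] We have $\E[XX^\top]\succeq cI_d$ for some $c>0$, and $\ell'(r)\neq0$ for $r\ne0$. For all $M,\delta>0$ there is $c'>0$ such that $\PP(\inf_{|y|\le M}f(y\mid X)\ge c')\ge1-\delta$.
\end{enumerate}

\begin{theorem}\label{thm:size}
Suppose Assumptions 1--4 hold and $(\alpha,\tau)$ is fixed. Then $\kappa_n\asymp d/n$. Moreover, $\cC_n-\cC_n^{\rm unc}=B_n+o_\PP(n^{-1/2})$, where $B_n\ge0$, $B_n=O_\PP(d/n)$ and $1/B_n=O_\PP(n/d)$.
\end{theorem}

There are thus two thresholds. The full conformal correction is negligible on the scale $n^{-1/2}$ exactly when $d=o(\sqrt n)$. The split conformal variance formula is asymptotically correct exactly when $d=o(n)$.

In the elliptical model of Theorem \ref{thm:GC}, the variance can be written in terms of the constants that already appear in \cite{GC}. Let $\lambda$ be bounded and positive, and let $W$ have i.i.d., centred, unit-variance, sub-Gaussian entries. Let $\epsilon$ have density $f_\epsilon$, let $\lambda$, $W$ and $\epsilon$ be independent, and assume that $\|\beta^*\|_2\le C$ and $d/n\to\gamma\in(0,\infty)$. Suppose that, for the training fit $\hat\beta=b/\sqrt N$ and constants $c_\infty,N_\infty>0$,
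\begin{equation}\label{eq:known}
N^{-1}\tr R\to c_\infty,\qquad \text{Law}\big(W^\top(\beta^*-\hat\beta)\mid\mathcal D_n\big)\Rightarrow N(0,N_\infty^2),\qquad\text{in probability.}
\end{equation}
For randomly drawn coefficients, these limits are established in \cite{GC} for the squared loss and in \cite{EK18} for robust losses, under the assumptions of those papers. For an independent $Z\sim N(0,1)$, let $r_\infty$ solve $r_\infty+\lambda^2c_\infty\ell'(r_\infty)=\epsilon+\lambda N_\infty Z$, and let $q_\infty$ be the $1-\alpha$ quantile of $|r_\infty|$.

\begin{corollary}\label{cor:ell}
In this model, under Assumptions 1 and 3 and \eqref{eq:known},
\[
\kappa_n\to\frac{c_\infty\,\bar w^2}{2\tau+\E\big[\lambda^2\ell''(r_\infty)/(1+\lambda^2c_\infty\ell''(r_\infty))^2\big]},
\]
where $\bar w:=\sum_{q=\pm q_\infty}|\ell'(q)|\,\E\big[\lambda^2f_\epsilon(q+\lambda^2c_\infty\ell'(q)-\lambda N_\infty Z)\big]$.
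\end{corollary}

For example, take $\ell(r)=r^2$, $\lambda\equiv1$ and Gaussian noise. Let $z=\Phi^{-1}(1-\alpha/2)$, let $\phi$ be the standard normal density, and put $a=2c_\infty$. The Stieltjes transform equation in \cite{GC} reads $\tau a+a/(1+a)=\gamma$, and the corollary becomes
\[
\sigma_n^2\to\alpha(1-\alpha)+4z^2\phi(z)^2\,\frac{a}{1+\tau(1+a)^2}.
\]
This limit does not depend on the signal or on the noise level, so the adjustment in Corollary \ref{cor:tune} can be computed from $(\alpha,\gamma,\tau)$ alone. At $(0.1,0.5,0.1)$ it is about $0.156$, compared with $\alpha(1-\alpha)=0.09$. An adjustment based on the split conformal variance and designed to fail with probability $5\%$ would then fail with probability about $10.5\%$. When $\gamma=1$ the limit diverges as $\tau\to0$, so the lower bound on $\tau$ in Theorem \ref{thm:process} cannot be removed.

\section{Other losses and penalties}

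Our theorems dispense with the structural assumptions of Theorem \ref{thm:GC}, but they do not contain it. We need a Lipschitz conditional density, all moments of $\ell'(Y)$, and a piecewise Lipschitz third derivative of the loss. We have not proved a limit law for the unsmoothed Huber loss, the LASSO or quantile regression. In those problems a new point can move other observations or coefficients across a kink, and our proof of Lemma \ref{lem:pair} does not apply. The exponents in our remainder terms have not been optimized.

\appendix

\section{Notation and elementary bounds}\label{app:notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Frobenius and nuclear norms. The symbol $n^{o(1)}$ denotes a factor that is $O(n^\zeta)$ for every $\zeta>0$. An event is \emph{negligible} if its probability is $O(n^{-D})$ for every $D$. If $W\prec B$, then $\{|W|>n^\zeta B\}$ is negligible. All variables below are $\Op(n^C)$, so negligible events can be discarded inside expectations. The relation $\prec$ is compatible with products, conditional expectations, and sums or maxima of polynomially many terms.

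\paragraph{Independence.} Assumption 2 gives $\|x_i\|\prec1$. If $v$ and $B$ are independent of $x_1$, with $\|v\|\prec1$ and $\|B\|_F\prec1$, it also gives $x_1^\top v\prec n^{-1/2}$ and $\|Bx_1\|\prec n^{-1/2}$. By Cauchy--Schwarz, for any $g$,
\begin{equation}\label{eq:avg}
\|\E_1[g\,x_1]\|\le Cn^{-1/2}(\E_1g^2)^{1/2},\qquad \|\E_1[g\,X_1X_1^\top]\|\le C(\E_1g^2)^{1/2}.
\end{equation}

\paragraph{The design.} The matrix Chernoff inequality \cite{Tropp} concerns a sum of independent positive semidefinite $d\times d$ matrices of norm at most $L$, whose mean has norm at most $\mu$. It states that the norm of the sum exceeds $y\ge e\mu$ with probability at most $d(e\mu/y)^{y/L}$. Truncating at $\|x_j\|^2\le n^\zeta$ gives $\|\sum_jx_jx_j^\top\|\prec1$. Hence, for any vector $\omega$,
\begin{equation}\label{eq:design}
\Big\|\sum_j\omega_jx_j\Big\|+\Big\|\sum_j\omega_jx_jx_j^\top\Big\|_F\le\Lambda\|\omega\|,\qquad
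\Big\|\sum_j\omega_jx_jx_j^\top\Big\|\le\Lambda\max_j|\omega_j|,\qquad \Lambda\prec1 .
\end{equation}

\paragraph{The fit.} Strong convexity gives $\|R(u)\|\le s$, $\|b(u)-b\|\le s\|u\|$, and $\|b\|\le s\|g_J\|$, where $g_J:=\sum_jx_j\ell'(Y_j)$. By \eqref{eq:design}, $\|g_J\|\prec\sqrt n$. Expanding the square and using \eqref{eq:avg} gives $\E\|g_J\|^2\le Cn$. Next,
\begin{equation}\label{eq:slope}
\Upsilon_x'(t)=1+\ell''(t)\,x^\top R(\ell'(t)x)x\in[1,1+C\|x\|^2].
\end{equation}
Since $\Upsilon_x(0)=x^\top b$, the residual $r_1$ lies between $0$ and $Y_1-x_1^\top b$. Thus $|\eta_1|\le|\ell'(Y_1)|+C|x_1^\top b|\prec1$. By tightness of $Y$, we can fix $T$ such that $\bar H(T)\ge1-\alpha_0/2$ for all $s$ and $n$.

Given the base and $x_1$, the density of $r_1$ is $\rho(t)=f(\Upsilon_{x_1}(t)\mid x_1)\Upsilon'_{x_1}(t)$. By \eqref{eq:design} and \eqref{eq:slope}, $\rho$ is bounded and Lipschitz with constants that are $\Op(1)$. Given only the base, the density of $r_1$ is at most $C$.

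\paragraph{Nets.} Differentiating the first-order condition gives $\partial_sb=Rb/s^2$, so $\|\partial_sb\|\le\|g_J\|$. It follows that $b$, $R$, $\Upsilon$, $F_J$ and the sums $\cS_I(\psi_{\delta,t})$ are Lipschitz in $s\in(0,s_0]$ and in bounded $t$, with constants that are $\Op(n^C)$. Taking a maximum over a polynomial net, pointwise $\prec$ bounds for these quantities also hold for their suprema over $(t,s)$.

\paragraph{Concentration.} Suppose a symmetric statistic of the base satisfies $W_{J\cup\{2\}}-W_J\prec B$. The increments of its Doob martingale are then $\Op(B)$, and Burkholder's inequality gives
\begin{equation}\label{eq:conc}
W_J-\E W_{[n]}\prec\sqrt n\,B .
\end{equation}

\paragraph{Frozen points.} In the proof of Lemma \ref{lem:local}, we allow the objective of a base to contain a bounded number of additional terms $-\mu\tilde x^\top b$. Here $\mu$ is a bounded constant and $\tilde x$ is a further independent copy of $x_1$. We call these terms \emph{frozen points}. They change $g_J$ by $\Op(1)$ and do not affect the independence of new points from the base. The results of Appendices \ref{app:pert} and \ref{app:pair} hold for such bases with the same proofs.

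\section{Proofs for Section \ref{sec:fixed}}

\subsection{Perturbations of the fit}\label{app:pert}

In this subsection $u=\mu_1x_1+\mu_2x_2$ with $|\mu_1|,|\mu_2|\le M$, for an arbitrary random $M\prec1$. The bounds hold for the supremum over this range, because each estimate depends on $(\mu_1,\mu_2)$ through an explicit polynomial. Put $\delta_j:=\ell''(r_j(u))-\ell''(r_j)$.

\begin{lemma}\label{lem:tilt}
\begin{enumerate}
\item The quantities $\|b(u)-b-Ru\|$, $\max_j|r_j(u)-r_j|$ and $\|R(u)-R\|$ are $\Op(n^{-1/2})$.
\item For deterministic $t$ and $\delta\ge n^{-1/2}$, $\#\{j\in J:|r_j-t|\le\delta\}\prec n\delta$.
\item If the weights $\omega_j\prec1$ are functions of the base, then $\sum_j\omega_j\delta_j\prec1$.
\item We have $x_1^\top(R(u)-R)x_2\prec n^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The gradient of the objective defining $b(u)$, evaluated at $b+Ru$, is
\[
-\sum_jx_j\big[\ell'(r_j-x_j^\top Ru)-\ell'(r_j)+\ell''(r_j)x_j^\top Ru\big].
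\]
Independence gives $x_j^\top Ru\prec n^{-1/2}$, so each bracket is $\Op(n^{-1})$. By \eqref{eq:design} and strong convexity, $e:=b(u)-b-Ru$ satisfies $\|e\|\prec n^{-1/2}$. The bound on the residuals follows. The matrix $E:=\sum_j\delta_jx_jx_j^\top$ then has $\|E\|\prec n^{-1/2}$, and $R(u)-R=-R(u)ER$. This proves part 1.

For part 2, remove $k$ given points from $J$. By part 1, the residual of each of them in the fit on $J$ is within $\Op(n^{-1/2})$ of the residual it has when it alone is put back. Given the remaining points, these $k$ residuals are independent with bounded densities. So the $k$th factorial moment of the count is at most $n^{o(1)}(n\delta)^k$.

Now write $\delta_j=-\ell'''(r_j)x_j^\top(Ru+e)+\varepsilon_j$. If no breakpoint of $\ell'''$ lies between $r_j$ and $r_j(u)$, then $\varepsilon_j\prec n^{-1}$. By parts 1 and 2, there are $\Op(\sqrt n)$ other indices, and for these $\varepsilon_j\prec n^{-1/2}$. Hence $\sum_j|\varepsilon_j|\prec1$. The vector $v=\sum_j\omega_j\ell'''(r_j)x_j$ is a function of the base and has $\|v\|\prec\sqrt n$. Therefore $v^\top(Ru+e)\prec1$, which proves part 3.

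Finally, $R(u)-R=-RER+RER(u)ER$, and the second term has norm $\Op(n^{-1})$. For the first term,
\[
x_1^\top RERx_2=-\sum_j\ell'''(r_j)(\mu_1G_{1j}+\mu_2G_{2j}+x_j^\top e)G_{1j}G_{2j}+\sum_j\varepsilon_jG_{1j}G_{2j}.
\]
The terms with $e$ and $\varepsilon_j$ are $\Op(n^{-1})$, since $\sum_j|x_j^\top e|\prec1$. The coefficient of $\mu_1$ is, up to sign, $x_2^\top R\sum_j\ell'''(r_j)G_{1j}^2x_j$. The last sum is independent of $x_2$ and has norm $\Op(n^{-1/2})$, so this coefficient is $\Op(n^{-1})$. The coefficient of $\mu_2$ is handled symmetrically.
\end{proof}

Part 1 and \eqref{eq:slope} show that, uniformly over $|\ell'(t)|\le M$,
\begin{equation}\label{eq:ups}
\Upsilon_{x_1}(t)=t+x_1^\top b+\ell'(t)G_{11}+\Op(n^{-1/2}),\qquad \Upsilon_{x_1}'(t)=1+\ell''(t)G_{11}+\Op(n^{-1/2}).
\end{equation}

\begin{lemma}\label{lem:deriv}
Suppose $\delta\le1$, $\psi'$ vanishes outside $[t-\delta,t+\delta]$, $|\psi'|\le C/\delta$ and $|\psi''|\le C/\delta^2$. Then
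\[
\sup_{|\mu|\le M}\Big|\frac{d}{d\mu}\sum_{j\in J}\psi(r_j(\mu x_1))\Big|\prec\frac{\bar\delta}{\delta^2}.
\]
\end{lemma}

\begin{proof}
The derivative is $-\sum_j\psi'(r_j(\mu x_1))\,x_j^\top R(\mu x_1)x_1$. By Lemma \ref{lem:tilt}, only $\Op(n\bar\delta)$ indices contribute, and $x_j^\top R(\mu x_1)x_1\prec n^{-1/2}$. Replacing $\psi'(r_j(\mu x_1))$ by $\psi'(r_j)$ therefore costs $\Op(\bar\delta/\delta^2)$. The vector $v=\sum_j\psi'(r_j)x_j$ is independent of $x_1$ and has $\|v\|\prec\sqrt{n\bar\delta}/\delta$. Hence $v^\top Rx_1$ and $v^\top(R(\mu x_1)-R)x_1$ are both $\Op(\sqrt{\bar\delta}/\delta)$. Finally, $\sqrt{\bar\delta}/\delta\le\bar\delta/\delta^2$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:pair}}\label{app:pair}

\begin{proof}
Integrating part 4 of Lemma \ref{lem:tilt} over $\mu_2$ gives
\begin{equation}\label{eq:mixed}
x_1^\top b(\mu_1x_1+\mu_2x_2)=x_1^\top b(\mu_1x_1)+\mu_2G_{12}+\Op(n^{-1}).
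\end{equation}
Consider the fit on $J\cup\{2\}$ with linear term $u=\ell'(t)x_1$, where $|\ell'(t)|\le M$. It equals $b(u+\ell'(\tilde r)x_2)$, where $\tilde r$ is the residual of point 2 in that fit. This residual lies between $0$ and $Y_2-x_2^\top b(u)$, so $\ell'(\tilde r)\prec1$. By \eqref{eq:mixed} with the two points exchanged, $\Upsilon_{x_2}(r_2)=Y_2=\Upsilon_{x_2}(\tilde r)+\Op(n^{-1/2})$. Hence $\ell'(\tilde r)=\eta_2+\Op(n^{-1/2})$. Applying \eqref{eq:mixed} again, the map $\Upsilon$ for the enlarged base satisfies
\begin{equation}\label{eq:shift}
\Upsilon^{J\cup\{2\}}_{x_1}(t)=\Upsilon_{x_1}(t)+\eta_2G_{12}+\Op(n^{-1}).
\end{equation}
At $t=r_1^{J\cup\{1,2\}}$, the left side equals $Y_1=\Upsilon_{x_1}(r_1)$. The first claim now follows from \eqref{eq:ups}.

For the second claim, note that $F_J(t)=\E_1\one\{Y_1\le\Upsilon_{x_1}(t)\}$. Since $f$ is Lipschitz, \eqref{eq:shift} gives
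\[
F_{J\cup\{2\}}(t)-F_J(t)=\eta_2\,x_2^\top R\;\E_1\big[f(\Upsilon_{x_1}(t)\mid x_1)x_1\big]+\Op(n^{-1}).
\]
The expectation is independent of $x_2$, and by \eqref{eq:avg} it has norm $O(n^{-1/2})$. So the right side is $\Op(n^{-1})$, and a net gives uniformity.
\end{proof}

The same proof applies if point 2 is frozen. Integration by parts then shows that adding a point, frozen or not, changes $m_J(\psi)$ by $\Op(n^{-1})$, provided $\psi'$ has bounded support and $\int|\psi'|\le C$. Together with Lemma \ref{lem:deriv} and \eqref{eq:conc}, we obtain
\begin{equation}\label{eq:basic}
\sup_{|t|\le T,\,s}|F_{[n]}(t)-\bar F(t)|\prec n^{-1/2},\qquad
\sup_{|t|\le T,\,s}|\cS_{J\cup\{1\}}(\psi_{h,t})-\cS_J(\psi_{h,t})|\prec h^{-1}.
\end{equation}

\subsection{Proof of Lemma \ref{lem:local}}

\begin{proof}
Fix an even $k\ge4$ and put $A=\sqrt{n\bar\delta}\ge n^{1/4}$. Let $B_m$ be the supremum of $\|\cS_I(\psi)\|_{L_k}$ over $s$ and over all bases $I$ with $||I|-n|\le m+1$ and at most $m$ frozen points, each with coefficient $\ell'(t)$. Fix such a base $I\ni1$. Write $S=\cS_I(\psi)$ and $J=I\setminus\{1\}$, and define
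\[
V(\mu):=\sum_{j\in J}\psi(r_j(\mu x_1))-|J|\,m_J(\psi),\qquad V_0:=V(0),\qquad V_t:=V(\ell'(t)).
\]
By the stability of $m_J(\psi)$, we have $S=V(\eta_1)+\Op(1)$. For the same reason, $V_0$ and $V_t$ differ by $\Op(1)$ from sums that are counted in $B_{m+1}$. So $S$, $V_0$ and $V_t$ have $L_k$ norms at most $CB$, where $B:=\max(B_{m+1},A)$.

By exchangeability, $\E S^k=|I|\,\E[\xi_1^IS^{k-1}]$. Since $V_0$ does not depend on point 1, we have $\E[\xi_1^IV_0^{k-1}]=0$. Thus
\begin{align*}
\E[\xi_1^IS^{k-1}]={}&\E\big[\psi(r_1)(S^{k-1}-V_t^{k-1})\big]+\E\big[\psi(r_1)(V_t^{k-1}-V_0^{k-1})\big]\\
&-\E\big[m_J(\psi)(S^{k-1}-V_0^{k-1})\big].
\end{align*}
In the first term we may assume that $|r_1-t|\le\delta$. Lemma \ref{lem:deriv} then gives $S-V_t\prec\bar\delta/\delta$, and $\bar\delta/\delta\le2A$. Outside a negligible event, it follows that
\[
|S^{k-1}-V_t^{k-1}|\le n^{o(1)}(\bar\delta/\delta)(|V_t|+A)^{k-2}.
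\]
The right side does not involve $Y_1$, and the probability of $|r_1-t|\le\delta$ given all the other variables is $\Op(\delta)$. By H\"older's inequality, the first term is at most $n^{o(1)}\bar\delta B^{k-2}$ in absolute value.

In the second term only $\psi(r_1)$ depends on $Y_1$. Its conditional mean is $\int\psi\rho$, which is $\Op(\delta^2)$ because $\int\psi=0$ and $\rho$ is Lipschitz. In particular, $m_J(\psi)\prec\delta^2$. By Lemma \ref{lem:deriv}, $V_t-V_0$ and $S-V_0$ are $\Op(\bar\delta/\delta^2)$. So the second and third terms are also at most $n^{o(1)}\bar\delta B^{k-2}$.

We have shown that $B_m^k\le n^{o(1)}A^2\max(B_{m+1},A)^{k-2}$, and therefore
\[
\max(1,B_m/A)\le n^{o(1)}\max(1,B_{m+1}/A)^{1-2/k}.
\]
Iterating $j$ times and using $B_{m+j}\le Cn$ gives $B_m\le A\,n^{(1-2/k)^j+o(1)}$. Since $j$ is an arbitrary fixed integer, the lemma follows.
\end{proof}

Let $\hat F_I$ be the empirical distribution function of $\{r_i^I\}_{i\in I}$.

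\begin{corollary}\label{cor:ecdf}
For $I\in\{[n],[N]\}$,
\[
\sup_{|t|\le T,\,s}\big|\hat F_I(t)-F_{[n]}(t)-n^{-1/2}U(t,s)\big|\prec n^{-1/2-1/20}.
\]
The same bound holds with $\hat F_I(t-)$ in place of $\hat F_I(t)$.
\end{corollary}

\begin{proof}
Choose $\delta_1=2^{-j}h\in[n^{-3/4},2n^{-3/4})$. The function $\psi_{\delta/2,t}-\psi_{\delta,t}$ is odd about $t$, so Lemma \ref{lem:local} applies to it. Summing over $\delta=h,h/2,\dots,2\delta_1$ and using a net gives $\cS_I(\psi_{\delta_1,t})-\cS_I(\psi_{h,t})\prec\sqrt{nh}$, uniformly in $s$ and bounded $t$. Now
\[
\psi_{\delta_1,t-\delta_1}(r)\le\one\{r<t\}\le\one\{r\le t\}\le\psi_{\delta_1,t+\delta_1}(r).
\]
The centring terms $m_{I\setminus\{i\}}(\psi_{\delta_1,t\pm\delta_1})$ equal $F_{[n]}(t)+\Op(\delta_1)$. Also, $\cS_I(\psi_{h,t\pm\delta_1})-\cS_I(\psi_{h,t})=O(n\delta_1/h)$, and $n\delta_1/h\le2\sqrt{nh}$. Dividing by $|I|$, and using \eqref{eq:basic} when $I=[N]$, completes the proof.
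\end{proof}

\subsection{The covariance kernel}

Let $\theta=(t,s)$ and $\theta'=(t',s')$, with $|t|,|t'|\le T$. We show the dependence on the regularization by a subscript. Define
\[
w_{\theta,s'}(x):=f(y\mid x)\,\ell'\big(\Upsilon_{x,s'}^{-1}(y)\big)\Big|_{y=\Upsilon_{x,s}(t)},\qquad
\Sigma_{\theta,s'}:=\E_1\big[w_{\theta,s'}(x_1)X_1X_1^\top\big],
\]
\begin{equation}\label{eq:K}
K_J(\theta,\theta'):=\operatorname{Cov}_1\big(\one\{r_{1,s}\le t\},\one\{r_{1,s'}\le t'\}\big)+\frac1N\tr\big(R_s\Sigma_{\theta',s}R_{s'}\Sigma_{\theta,s'}\big),
\end{equation}
and $K_n:=\E K_{[n]}$. Note that $w_{\theta,s}(x)=\ell'(t)f(\Upsilon_{x,s}(t)\mid x)$. For $\pi=(\alpha,\tau)$ and $\pi'=(\alpha',\tau')$ we put
\begin{equation}\label{eq:Kcirc}
K_n^\circ(\pi,\pi'):=\sum_{\varsigma,\varsigma'\in\{-1,1\}}\varsigma\varsigma'\,K_n\big((\varsigma q^*(\alpha,s),s),(\varsigma'q^*(\alpha',s'),s')\big).
\end{equation}
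We also need a smoothed kernel. Let $a_{1,\theta}:=-\psi_{h,t}'(r_{1,s})/(1+\ell''(r_{1,s})G_{11,s})$. Define $K_J^h$ as in \eqref{eq:K}, with each indicator replaced by the corresponding $\psi_{h,t}(r_{1,s})$ and each $w_{\theta,s'}(x_1)$ replaced by $a_{1,\theta}\eta_{1,s'}$.

\begin{lemma}\label{lem:kconc}
$K_J^h(\theta,\theta')-K_n(\theta,\theta')\prec h$.
\end{lemma}

\begin{proof}
The function $-\psi_{h,t}'$ is a probability density on $[t-h,t+h]$. Integrating over $Y_1$ against $\rho$ and using \eqref{eq:ups} shows that the conditional mean of $a_{1,\theta}\eta_{1,s'}$ is $w_{\theta,s'}(x_1)+\Op(h)$. Smoothing changes each indicator by $O(h)$ in $L_1$. So \eqref{eq:avg} gives $K_J^h-K_J\prec h$. By \eqref{eq:conc} and the identity $h^{-4}n^{-1/2}=h$, it suffices to show that adding point 2 changes $K_J^h$ by $\Op(h^{-4}/n)$. We mark quantities for the enlarged base with a tilde.

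First, $E:=\tilde R^{-1}-R^{-1}=\ell''(r_2)x_2x_2^\top+\sum_j\delta_jx_jx_j^\top$ satisfies $\|E\|_F\prec1$, by \eqref{eq:design}. Let $B$ be a function of the base with $\|B\|\prec1$. Using $\tilde R-R=-RER+RE\tilde RER$, and part 3 of Lemma \ref{lem:tilt} with $\omega_j=x_j^\top RBRx_j$, we obtain
\begin{equation}\label{eq:trace}
\|\tilde R-R\|_F\prec1,\qquad \tr(B(\tilde R-R))\prec1 .
\end{equation}

Next, let $\chi$ be one of the smoothed indicators, their product, or one of the weights $a_{1,\theta}\eta_{1,s'}$ and $a_{1,\theta'}\eta_{1,s}$. It is a function of $r_{1,v}$ and $G_{11,v}$ for $v\in\{s,s'\}$. By Lemma \ref{lem:pair} and \eqref{eq:trace}, each of these arguments changes by $\Op(n^{-1/2})$. Taylor's theorem and Lemma \ref{lem:pair} give
\[
\tilde\chi-\chi=\sum_{v\in\{s,s'\}}\Big(A_v\,\eta_{2,v}G_{12,v}+A'_v\,x_1^\top(\tilde R_v-R_v)x_1\Big)+\varepsilon ,
\]
where $A_v,A_v'\prec h^{-2}$ do not depend on point 2. The remainder $\varepsilon$ is $\Op(h^{-3}/n)$ unless a residual of point 1 is within $n^{-1/2+o(1)}$ of a breakpoint of $\ell'''$. That event has conditional probability $\Op(n^{-1/2})$, and on it $\varepsilon\prec h^{-2}n^{-1/2}$. Now let $\omega\prec1$ be a function of the base and $x_1$. Then \eqref{eq:avg} and the independence of $x_2$ control the terms with $A_v$, while \eqref{eq:avg} and \eqref{eq:trace} control those with $A_v'$. Hence
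\begin{equation}\label{eq:chi}
\E_1[\omega(\tilde\chi-\chi)]\prec h^{-3}/n .
\end{equation}
Taking $\omega=1$ handles the covariance term of $K_J^h$.

The trace term is multilinear in four matrices. Each smoothed matrix $\Sigma$ has $\|\Sigma\|\prec h^{-1}$, and $\|\tilde\Sigma-\Sigma\|_F\le\sqrt d\,\|\tilde\Sigma-\Sigma\|\prec h^{-2}$. Terms with at least two differences are therefore $\Op(h^{-4}/n)$. Terms that are linear in $\tilde R-R$ are bounded by \eqref{eq:trace}. A term that is linear in $\tilde\Sigma-\Sigma$ has the form $\E_1[(x_1^\top Bx_1)(\tilde\chi-\chi)]$ with $\|B\|\prec h^{-1}$, and is bounded by \eqref{eq:chi}.
\end{proof}

To obtain the exact rate uniformly in $\tau$, we need a modulus of continuity for $K_n$ that has no factor $n^{o(1)}$. Let $\Gamma(\theta,\theta'):=K_n(\theta,\theta)-2K_n(\theta,\theta')+K_n(\theta',\theta')$.

\begin{lemma}\label{lem:kcont}
The kernel $K_n$ is uniformly bounded, and
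\begin{align*}
\Gamma((t,s),(t',s))&\le C|\bar F_s(t)-\bar F_s(t')|,\\
|\Gamma((t,s),(t,s'))|+|\bar F_s(t)-\bar F_{s'}(t)|&\le C\big(|s-s'|^{1/8}+n^{-1/3}\big).
\end{align*}
\end{lemma}

\begin{proof}
For the first inequality, let $t<t'$. Let $m(x)$ be the integral of $f(\cdot\mid x)$ over $[\Upsilon_x(t),\Upsilon_x(t')]$, and let $f_-$ and $f_+$ be its minimum and maximum there. Since $f$ is Lipschitz, $(f_+-f_-)^2\le Cm(x)$. Since $\Upsilon_x'\ge1$, we have $(t'-t)f_-\le m(x)$. It follows that $(w_{\theta,s}-w_{\theta',s})^2\le Cm(x)$. By \eqref{eq:avg}, the trace part of $\Gamma$ is at most $C\E m(x_1)$. The covariance part is at most $\E m(x_1)=\bar F_s(t')-\bar F_s(t)$.

For the second inequality, let $\Delta=|s-s'|$. We have $\|b_s-b_{s'}\|\le\Delta\|g_J\|$. Put $Q:=\sup_{\|v\|\le1}N^{-1}\sum_j|X_j^\top v|$. Symmetrization and contraction \cite[Lemma 6.3 and Theorem 4.12]{LT} give $\E Q\le C+C(\E\|X\|^2/n)^{1/2}\le C$. The differences $\varrho_j:=\ell''(r_{j,s'})-\ell''(r_{j,s})$ satisfy $\varrho_j^2\le C\min(1,|x_j^\top(b_s-b_{s'})|)$. Therefore
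\[
\E\frac1N\sum_j\varrho_j^2\le C\,\E\min\big(1,\Delta Q\|g_J\|/\sqrt N\big)\le C\,\E\big(\Delta Q\|g_J\|/\sqrt N\big)^{1/2}\le C\Delta^{1/2}.
\]
Now $R_s-R_{s'}=R_s\big((1/s'-1/s)I_d+\sum_j\varrho_jx_jx_j^\top\big)R_{s'}$. By Cauchy--Schwarz,
\[
\frac1N\E\|R_s-R_{s'}\|_*\le C\Delta+\frac CN\E\sum_j|\varrho_j|\|x_j\|^2\le C\Delta^{1/4}.
\]
Let $D:=|\Upsilon_{x_1,s}(t)-\Upsilon_{x_1,s'}(t)|$. For symmetric $B$ we have $\E_1(x_1^\top Bx_1)^2\le C\|B\|_*^2/N^2$, and $\|R_s-R_{s'}\|_*\le CN$. So \eqref{eq:ups} gives $\E D^2\le C\Delta^{1/4}+n^{-1+o(1)}$.

The indicators $\one\{r_{1,s}\le t\}$ and $\one\{r_{1,s'}\le t\}$ differ with probability at most $C\E D$. The four weights $w_{(t,v),v'}(x_1)$ with $v,v'\in\{s,s'\}$ are all within $CD$ of the bounded weight $w_{(t,s),s}(x_1)$, because $\Upsilon^{-1}$ is 1-Lipschitz. By \eqref{eq:avg}, the trace terms in $\Gamma$ differ from one another by at most
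\[
C\big((\E_1D^2)^{1/2}+\E_1D^2+\|R_s-R_{s'}\|_*/N\big).
\]
Taking expectations proves the second inequality. The bound $|w_{\theta,s'}|\le C(1+D)$ also shows that $K_n$ is bounded.
\end{proof}

\subsection{Gaussian approximation}

\begin{lemma}\label{lem:stein}
Let $S=\sum_{l=1}^Lc_lU(\theta_l)$, with $L$ and $c$ fixed, and let $\Gamma=\sum_{l,l'}c_lc_{l'}K_n(\theta_l,\theta_{l'})$. Then $\E e^{{\rm i}S}-e^{-\Gamma/2}\to0$, and $\|S\|_{L_k}\le C_k(\max(\Gamma,0)^{1/2}+n^{-1/40})$ for every $k$.
\end{lemma}

\begin{proof}
Write $S=n^{-1/2}\sum_{i\le n}\xi_i$, where $\xi_i$ is the corresponding combination of the summands. Let $J=[n]\setminus\{1,2\}$. Let $S_{-1}$ and $S_{-12}$ be the sums, with the same normalization, for the samples $J\cup\{2\}$ and $J$. Write $\xi_1^0$ for $\xi_1$ computed without point 2, and put $\Delta_2\xi_1=\xi_1-\xi_1^0$. Define $\Delta_1\xi_j$ similarly. By \eqref{eq:basic},
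\[
D:=\sqrt n(S-S_{-1})=\xi_1+\sum_{j\ge2}\Delta_1\xi_j\prec h^{-1},\qquad \sqrt n(S_{-1}-S_{-12})\prec h^{-1}.
\]
By Lemma \ref{lem:pair},
\begin{equation}\label{eq:dxi}
\Delta_2\xi_1=\sum_lc_l\,a_{1,\theta_l}\eta_{2,s_l}G_{12,s_l}+\Op(h^{-2}/n)\prec h^{-1}n^{-1/2},
\end{equation}
and the same holds with the two points exchanged.

Let $\chi$ be a power function or a complex exponential. We write $\approx$ for equality up to an error of at most $\E[\Xi\sup_{|y-S|\le\Xi}(|\chi'(y)|+|\chi''(y)|)]$, for some nonnegative $\Xi\prec h$. Since $\E_1\xi_1=0$, exchangeability gives
\begin{align*}
\E[S\chi(S)]&=\sqrt n\,\E\big[\xi_1(\chi(S)-\chi(S_{-1}))\big]\approx\E[\xi_1D\chi'(S_{-1})]\\
&=\E[\xi_1^2\chi'(S_{-1})]+(n-1)\E[\Delta_2\xi_1\Delta_1\xi_2\,\chi'(S_{-1})]+(n-1)\E[\xi_1^0\Delta_1\xi_2\,\chi'(S_{-1})].
\end{align*}
Consider the last term. We have $\E_2\Delta_1\xi_2=0$, and $\xi_1^0$ does not depend on point 2. So we may replace $\chi'(S_{-1})$ by $\chi'(S_{-1})-\chi'(S_{-12})$. This difference does not depend on point 1. By \eqref{eq:dxi} and \eqref{eq:avg},
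\[
\E_1[\xi_1^0\Delta_1\xi_2]=\sum_lc_l\,a_{2,\theta_l}\,x_2^\top R_{s_l}\E_1[\xi_1^0\eta_{1,s_l}x_1]+\Op(h^{-2}/n)\prec h^{-2}/n .
\]
Since $h^{-3}n^{-1/2}\le h$, the last term is $\approx0$.

In the other two terms we may replace $S_{-1}$ by $S_{-12}$, and $\xi_1^2$ by $(\xi_1^0)^2$. We then integrate over points 1 and 2. By \eqref{eq:dxi} and Lemma \ref{lem:kconc},
\[
\E_1(\xi_1^0)^2+(n-1)\E_1\E_2[\Delta_2\xi_1\Delta_1\xi_2]=\sum_{l,l'}c_lc_{l'}K_J^h(\theta_l,\theta_{l'})+\Op(h)=\Gamma+\Op(h).
\]
We conclude that $\E[S\chi(S)]\approx\Gamma\,\E\chi'(S)$.

Taking $\chi(y)=e^{{\rm i}vy}$ shows that $g(v)=\E e^{{\rm i}vS}$ satisfies $g'(v)=-v\Gamma g(v)+o(1)$, uniformly on $[0,1]$. Since $\Gamma$ is bounded, $g(1)-e^{-\Gamma/2}\to0$. Taking $\chi(y)=y^{k-1}$ with $k\ge4$ even, H\"older's inequality shows that $M=\|S\|_{L_k}$ satisfies
\[
M^k\le(k-1)\max(\Gamma,0)M^{k-2}+n^{o(1)}h\big((M+h)^{k-2}+(M+h)^{k-3}\big).
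\]
Hence $M\le C_k\max(\Gamma,0)^{1/2}+n^{o(1)}h^{1/3}$, and $h^{1/3}=n^{-1/30}$.
\end{proof}

\subsection{Proofs of Lemma \ref{lem:rep} and Theorem \ref{thm:clt}}

Lemmas \ref{lem:kcont} and \ref{lem:stein} give $\|U(t,s)\|_{L_k}\le C_k$ and, for $t,t'\in[0,T]$,
\begin{equation}\label{eq:incr}
\begin{aligned}
\|U^\circ(t,s)-U^\circ(t',s)\|_{L_k}&\le C_k\big(|\bar H_s(t)-\bar H_s(t')|^{1/2}+n^{-1/40}\big),\\
\|U^\circ(t,s)-U^\circ(t,s')\|_{L_k}&\le C_k\big(|s-s'|^{1/16}+n^{-1/40}\big).
\end{aligned}
\end{equation}
Using a net, we deduce that $\sup|U|\prec1$ and
\begin{equation}\label{eq:mod}
\sup\big\{|U^\circ(t,s)-U^\circ(t',s)|:\ s\le s_0,\ t,t'\in[0,T],\ |\bar H_s(t)-\bar H_s(t')|\le n^{-1/4}\big\}\prec n^{-1/40}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:rep}]
Let $p=1-\alpha$, let $r=|r_N^{[N]}|$, and let $\hat H$ be the empirical distribution function of the $N$ absolute residuals. The test point is covered if and only if $\hat H(r-)<p$. For each $s$, the variable $V:=H_{[n]}(r)$ is uniform on $[0,1]$ given the training data.

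Fix a small $\zeta>0$ and put $\varepsilon=n^{-1/2-1/40+\zeta}$. Outside one negligible event, the following statements hold for all $(\alpha,\tau)\in\mathcal P$.
\begin{itemize}
\item If $r>T$, then both $\hat H(r-)$ and $V$ exceed $p+\alpha_0/4$. This follows from Corollary \ref{cor:ecdf}, \eqref{eq:basic} and the choice of $T$.
\item If $r\le T$, then $|\hat H(r-)-V-n^{-1/2}U^\circ(r,s)|\le\varepsilon/2$, by Corollary \ref{cor:ecdf}. So if in addition $|V-p|>n^{-1/3}$, the point is covered exactly when $V<p$.
\item If $r\le T$ and $|V-p|\le n^{-1/3}$, then $|\bar H(r)-\bar H(q^*)|\le n^{-1/4}$, by \eqref{eq:basic}. Hence \eqref{eq:mod} gives $|\hat H(r-)-V-n^{-1/2}U^\circ(q^*,s)|\le\varepsilon$.
\end{itemize}
Let $p^\circ:=p-n^{-1/2}U^\circ(q^*,s)$, which is a function of the training data and is within $\Op(n^{-1/2})$ of $p$. In every case the point is covered when $V<p^\circ-\varepsilon$, and it is not covered when $V>p^\circ+\varepsilon$. The conditional probability of the negligible event given $\mathcal D_n$ is $\Op(n^{-1})$. Since $V$ is conditionally uniform, $\sup_{\mathcal P}|\cC_n-p^\circ|\prec\varepsilon$. As $\zeta$ was arbitrary, the lemma follows.
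\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
By \eqref{eq:K} and bilinearity, $K_n^\circ(\pi,\pi)=\E[H_{[n]}(q^*)(1-H_{[n]}(q^*))]+\kappa_n$. By \eqref{eq:basic}, this equals $\sigma_n^2+o(1)$. We have $\tr((R\Sigma_w)^2)=\|R^{1/2}\Sigma_wR^{1/2}\|_F^2\in[0,Cd]$, so $\sigma_n$ is bounded above and away from zero. Lemmas \ref{lem:rep} and \ref{lem:stein} give $\E e^{{\rm i}v\GG_n(\pi)}-e^{-v^2\sigma_n^2/2}\to0$ for every $v$. Passing to subsequences along which $\sigma_n$ converges proves the theorem.
\end{proof}

\section{Proofs for Section \ref{sec:uniform}}

\begin{proof}[Proof of Theorem \ref{thm:process}]
By Lemma \ref{lem:rep}, it suffices to prove the three claims for $\mathbb U(\alpha,s):=U^\circ(q^*(\alpha,s),s)$. Part 3 is then Lemma \ref{lem:stein}.

Let $\Delta=|\alpha-\alpha'|+|s-s'|$. By Lemma \ref{lem:kcont},
\[
|\bar H_{s'}(q^*(\alpha,s))-\bar H_{s'}(q^*(\alpha',s'))|\le C(\Delta^{1/8}+n^{-1/3}).
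\]
Applying both lines of \eqref{eq:incr} gives
\[
\|\mathbb U(\alpha,s)-\mathbb U(\alpha',s')\|_{L_k}\le C_k(\Delta^{1/16}+n^{-1/40}).
\]
Choose $C_1$ so large that changing $s$ by $O(n^{-C_1})$ changes $U$ and $\bar H$ uniformly by $\Op(n^{-1})$. By \eqref{eq:mod}, the largest oscillation of $\mathbb U$ over distances $O(n^{-C_1})$ is $\Op(n^{-1/40})$.

We now chain along dyadic grids in $(\alpha,s)$, down to mesh $n^{-C_1}$. Level $j$ has $O(4^j)$ links of length $O(2^{-j})$. The largest increment at that level has $L_k$ norm at most $C_k4^{j/k}(2^{-j/16}+n^{-1/40})$. For all sufficiently large $k$, the sum of these bounds over the levels with $n^{-C_1}\lesssim2^{-j}\lesssim\delta$ is at most $C_k(\delta^{1/32}+n^{-1/50})$. This proves part 2, with any $L_k$ norm in place of the expectation. Taking $\delta$ to be the diameter of $\mathcal P$, and using $\|\mathbb U(\alpha,s)\|_{L_k}\le C_k$ at one point, proves part 1.

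Parts 1 and 2 give asymptotic tightness in $\ell^\infty(\mathcal P)$ and continuity of the limit points. Since $K_n^\circ$ is bounded, part 3 shows that every limit point is a centred Gaussian process.
\end{proof}

\section{Proofs for Section \ref{sec:size}}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Let $\hat H_{[n]}$ be the empirical distribution function of the absolute training residuals. Then $\hat H_{[n]}(\hat q-)\le1-\alpha\le\hat H_{[n]}(\hat q)$. By Corollary \ref{cor:ecdf}, \eqref{eq:basic}, \eqref{eq:mod} and Lemma \ref{lem:rep}, we obtain $H_{[n]}(\hat q)=\cC_n+o_\PP(n^{-1/2})$. We therefore take
\[
B_n:=H_{[n]}(\hat q)-\cC_n^{\rm unc}=\E\Big[\int_{x^\top b+\hat q}^{\Upsilon_x(\hat q)}f(y\mid x)\,dy+\int_{\Upsilon_x(-\hat q)}^{x^\top b-\hat q}f(y\mid x)\,dy\ \Big|\ \mathcal D_n\Big],
\]
where $x=x_N$. The density of $r_1$ is bounded, so there is $c>0$ such that $q^*\in[c,T]$ and, with probability tending to one, $\hat q\in[c,T]$. For any $t$,
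\[
\Upsilon_x(t)-t-x^\top b=\int_0^{\ell'(t)}x^\top R(\mu x)x\,d\mu,\qquad
\underline R:=\Big(2\tau I_d+\|\ell''\|_\infty\sum_jx_jx_j^\top\Big)^{-1}\preceq R(\mu x)\preceq sI_d .
\]
Hence $B_n\ge0$, and $B_n\le C\E\|x\|^2\le Cd/n$ on the event $\hat q\le T$.

For the lower bounds, fix a large $A$ and consider the event that $\|b\|\le A\sqrt n$ and $\sum_j\|x_j\|^2\le Ad$. It has probability at least $1-C/A$. On this event, $\tr\underline R\ge d^2/\tr(\underline R^{-1})\ge c_Ad$.

Fix a small $\delta>0$. By Markov's inequality and Assumption 4, there are constants $M,c'>0$ and a set $\mathcal X$ of covariate values with the following properties. It has conditional probability at least $1-\delta$, and on it $T+|x^\top b|+C\|x\|^2\le M$ and $\inf_{|y|\le M}f(y\mid x)\ge c'$. By Cauchy--Schwarz and Assumption 2, $\E[\one_{\mathcal X}XX^\top\mid\mathcal D_n]\succeq(c-C\sqrt\delta)I_d$, and we choose $\delta$ so that this constant is positive.

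Since $\ell'(c)>0$, and both terms of $w$ are nonnegative, it follows that $\Sigma_w\succeq c_AI_d$. So $\tr((R\Sigma_w)^2)\ge c_A\tr(R^2)\ge c_A(\tr R)^2/d\ge c_Ad$, where $c_A>0$ may change between appearances. In the same way, $B_n\ge c_A\tr\underline R/N\ge c_Ad/n$ when $\hat q\in[c,T]$. One large value of $A$ gives $\kappa_n\gtrsim d/n$, and letting $A\to\infty$ gives $1/B_n=O_\PP(n/d)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ell}]
The entries of $W$ are independent, so $\operatorname{Var}(W^\top BW)\le C\|B\|_F^2$ for every fixed $B$. Hence $G_{11}=\lambda_1^2c_\infty+o_\PP(1)$. By \eqref{eq:ups} and \eqref{eq:known}, the conditional law of $(\lambda_1,r_1)$ converges in probability to the law of $(\lambda,r_\infty)$. The distribution function of $|r_\infty|$ is continuous and strictly increasing on $[0,\infty)$, so $q^*\to q_\infty$. Since $f_\epsilon$ is bounded and Lipschitz, $w_n:=\E[\lambda^2w\mid\mathcal D_n]\to\bar w$ in probability.

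The variance bound also gives, for every $B$,
\[
|\tr(B(\Sigma_w-w_nI_d))|=|\operatorname{Cov}(\lambda^2w,W^\top BW\mid\mathcal D_n)|\le C\|B\|_F .
\]
Thus $\|\Sigma_w-w_nI_d\|_F\le C$. By bounded convergence, $\kappa_n=\bar w^2\,\E\tr(R^2)/N+o(1)$.

It remains to evaluate this trace. The identity $\tr R=\tr(R^2R^{-1})$ reads
\[
\tr R=2\tau\tr(R^2)+\sum_j\ell''(r_j)\,x_j^\top R^2x_j .
\]
Let $R_{(j)}$ be the matrix $R$ for the base with point $j$ removed. The Sherman--Morrison formula and part 1 of Lemma \ref{lem:tilt} give
\[
x_j^\top R^2x_j=\frac{x_j^\top R_{(j)}^2x_j}{(1+\ell''(r_j)x_j^\top R_{(j)}x_j)^2}+\Op(n^{-1/2})
=\frac{\lambda_j^2\tr(R_{(j)}^2)/N}{(1+\lambda_j^2c_\infty\ell''(r_j))^2}+o_{L_1}(1).
\]
By \eqref{eq:trace}, $\tr(R_{(j)}^2)-\tr(R^2)\prec1$. Conditioning on the points other than $j$ and then taking expectations, we obtain
\[
c_\infty=\Big(2\tau+\E\Big[\frac{\lambda^2\ell''(r_\infty)}{(1+\lambda^2c_\infty\ell''(r_\infty))^2}\Big]\Big)\frac{\E\tr(R^2)}N+o(1),
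\]
which completes the proof.
\end{proof}

\end{document}
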